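# A short proof of the transposition formula for multiplicity free spaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $U$ be a multiplicity free space for a connected reductive complex group. The simple constituents of its coordinate ring are indexed by a monoid of weights $\Lambda_+$, and the one with index $\lambda$ sits in some degree $\ell(\lambda)$. Let $V$ be the complex span of $\Lambda_+$. There are a reflection group $W$ on $V$ and a vector $\rho\in V$ such that the eigenvalues of an invariant differential operator are the values of a $W$-invariant polynomial on $\rho+\Lambda_+$. The Capelli operators give rise to the invariants $p_\lambda$ determined by

$$\deg p_\lambda\le\ell(\lambda),\qquad p_\lambda(\rho+\mu)=\delta_{\lambda\mu}\quad\text{for }\mu\in\Lambda_+,\ \ell(\mu)\le\ell(\lambda).\tag{1.1}$$

In [Kn1], Knop replaced $U$ by a list of axioms and let $\rho$ vary in a subspace $V_0$ of $V$. The main theorem of his sequel [Kn2] is the *transposition formula*. It says that for every strongly dominant $\rho\in V_0$ the polynomials $q_\lambda:=p_\lambda/p_\lambda(-\rho)$ are defined and satisfy

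$$q_\lambda(-z)=\sum_{\mu\in\Lambda_+}(-1)^{\ell(\mu)}p_\mu(\rho+\lambda)\,q_\mu(z).\tag{1.2}$$

The name refers to the fact, not needed here, that $z\mapsto-z$ corresponds to transposing differential operators on $U$.

Knop's proof is the only one we know in this generality. It rests on a commuting family of difference operators $D_h$, one for each invariant $h$, and on a Pieri rule which expresses multiplication by an arbitrary invariant through their coefficients. These serve to identify the invariants with a space of measures, and (1.2) follows for non-integral $\rho$. A symmetry theorem and a second Pieri rule then give the *evaluation formula*

$$p_\lambda(-\rho)=(-1)^{\ell(\lambda)}d_\lambda,\tag{1.3}$$

where $d_\lambda$ is the product (3.5) below. The remaining $\rho$ are reached by continuity.

In this paper we obtain (1.2) and (1.3) together, directly for all strongly dominant $\rho$, from the identity

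$$\sum_{\mu\in\Lambda_+}\frac{p_\mu(\rho+\lambda)\,p_\mu(z)}{d_\mu}=\frac{(-1)^{\ell(\lambda)}}{d_\lambda}\,p_\lambda(-z).\tag{1.4}$$

Its proof (section 3) uses one explicit difference operator $N$ with $Np_\lambda=\ell(\lambda)p_\lambda$, and its conjugate $N^-$ under $z\mapsto-z$. These two operators act in the same way on leading terms. So $(N^--\ell(\lambda))p_\lambda$ has degree less than $\ell(\lambda)$, and the values which determine it can be read off from (1.1). It then follows that both sides of (1.4) are eigenfunctions of $N^-$ with the same eigenvalue and the same leading term. The higher operators $D_h$, the general Pieri rules and the extra vanishing theorem are not needed. No result of [Kn1] or [Kn2] is assumed: section 2 derives from the axioms all that we use, including the existence of the $p_\lambda$.

For shifted Jack polynomials, (1.2) is due to Okounkov [Ok] and Lassalle [La], and Knop's proof adapts Okounkov's. The semiclassical case is in [Kn3]. Up to a constant, $N$ is the difference Euler operator of [Kn1], which for shifted Jack polynomials goes back to [KnSa]. The statements of section 2 are from [Kn1, §§3, 5]. Our proofs of the three lemmas there follow Knop's, and that of Theorem 2.4 is a shortened form of his argument.

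The three identities which feed into (1.4) are known as well. The Pieri rule (3.3) is the first case of [Kn1, Corollary 3.11], attributed there to Yan. Lemma 3.2 appears in the proof of [Kn2, Theorem 7.7]. The lowering rule (3.4) is contained in [Kn2, Theorems 7.1 and 7.5], but as a *consequence* of (1.2). Our contribution is to observe that (3.4) has an immediate direct proof, and that (1.2) can be deduced from it.

Diagonalizing an operator which is bidiagonal on generalized binomial coefficients is a technique familiar from Meixner functions; see Olshanski [Ol] and Petrov [Pe]. In the Jack case, the sum in (1.4) is a limiting form of the multivariate Meixner polynomials studied in [KaSh].

Section 4 illustrates the argument in rank one.

## 2. Capelli polynomials

We work with the data of [Kn1, §2], which are also those of [Kn2]. They consist of a lattice $\Gamma\ne0$ of finite rank, a basis $\Sigma$ of $\Gamma$, a finite group $W\subseteq\operatorname{Aut}\Gamma$, and an element $\ell\in\Gamma$. Elements of $\Gamma$ are viewed as linear functions on $V:=\operatorname{Hom}(\Gamma,\mathbb C)$. Let $\Sigma^\vee\subseteq V$ be the basis dual to $\Sigma$, and put

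$$\Lambda_+:=\sum_{\eta\in\Sigma^\vee}\mathbb N\eta,\qquad \Sigma_1^\vee:=\{\eta\in\Sigma^\vee\mid\ell(\eta)=1\},\qquad\Lambda_1:=W\Sigma_1^\vee,\qquad\Phi:=W\Sigma.$$

Let $\Delta$ be the set of primitive elements of $\Gamma$ whose kernel is the mirror of a reflection in $W$. We write $\Delta^+$ and $\Phi^+$ for the sets of those elements of $\Delta$ and $\Phi$ which are non-negative on $\Sigma^\vee$.

The space $V_0$ consists of all $\rho\in V$ such that $\omega_1(\rho)=\omega_2(\rho)$ whenever $\omega_1,\omega_2\in\Sigma$ and $\omega_1\in\pm W\omega_2$. For $\rho\in V_0$, the function $\omega\mapsto\omega(\rho)$ on $\Sigma$ extends uniquely to a $\pm W$-invariant function $\omega\mapsto k_\omega$ on $\Phi\cup(-\Phi)$. One calls $\rho\in V_0$ *regular dominant* if $\alpha(\rho)\notin\mathbb Z_{\le0}$ for all $\alpha\in\Delta^+$. It is *strongly dominant* if, in addition,

$$\omega(\rho)-k_\omega\notin\mathbb Z_{<0}\quad\text{and}\quad\omega(\rho)+k_\omega\notin\mathbb Z_{\le0}\qquad\text{for all }\omega\in\Phi^+.$$

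The axioms are as follows.

- **C1.** $W$ is generated by reflections.
- **C2.** $\Delta=\Delta^+\cup(-\Delta^+)$.
- **C3.** $\Phi\subseteq\Phi^+\cup(-\Phi^+)$.
- **C4.** $\ell$ is $W$-invariant.
- **C5.** $\ell=\sum_{\omega\in\Phi^+}\omega-\sum_{\alpha\in\Delta^+}\alpha$.
- **C6.** $\ell$ is positive on $\Sigma^\vee$.
- **C7.** On $\Sigma_1^\vee$, the elements of $\Delta\cup\Phi$ take values in $\{-1,0,1\}$.
- **C8.** A $W$-invariant linear function which vanishes on $\Sigma_1^\vee$ is zero.
- **C9.** For some regular dominant $\rho_0\in V_0$ and every $\lambda\in\Lambda_+$, exactly one $W$-invariant polynomial $p$ of degree $\ell(\lambda)$ satisfies $p(\rho_0+\mu)=\delta_{\lambda\mu}$ for all $\mu\in\Lambda_+$ with $\ell(\mu)\le\ell(\lambda)$.

Let $\mathcal P_d$ be the space of $W$-invariant polynomials on $V$ of degree at most $d$, with $\mathcal P_{-1}=0$. Put $\Lambda_+(d):=\{\mu\in\Lambda_+\mid\ell(\mu)\le d\}$. By C6 this set is finite, and $\Lambda_+(0)=\{0\}$. Since $\ell$ is a non-zero invariant, C8 shows that $\Sigma^\vee_1\ne\emptyset$. Hence $\ell(\Lambda_+)=\mathbb N$.

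For $\eta\in\Lambda_1$ let
$$\Phi_\eta:=\{\omega\in\Phi\mid\omega(\eta)=1\},\qquad\Delta_\eta:=\{\alpha\in\Delta\mid\alpha(\eta)=1\}.$$
By $W$-invariance, $\ell(\eta)=1$ and C7 holds on all of $\Lambda_1$.

**2.1. Lemma.** *Let $\eta\in\Lambda_1$.*

a) $|\Phi_\eta|=|\Delta_\eta|+1$.

b) *If $\omega\in\Phi$ and $\omega(\eta)=-1$, then $-\omega\in\Phi_\eta$.*

c) *The map $\omega\mapsto\omega(\eta)\,\omega$ is a bijection from $\{\omega\in\Phi^+\mid\omega(\eta)\neq0\}$ onto $\Phi_\eta$. The same holds with $\Delta$ in place of $\Phi$.*

*Proof:* In a) and b) we may use $W$ to assume $\eta\in\Sigma_1^\vee$. Then $\Phi_\eta\subseteq\Phi^+$ and $\Delta_\eta\subseteq\Delta^+$ by C3 and C2, and all other elements of $\Phi^+$ and $\Delta^+$ vanish at $\eta$. Evaluating C5 at $\eta$ gives a). In b) we have $\omega\notin\Phi^+$, so $-\omega\in\Phi^+$ by C3.

The maps in c) are well defined by b) and because $\Delta=-\Delta$. They are injective since $\omega$ and $-\omega$ cannot both be non-negative on $\Sigma^\vee$. They are surjective by C3 and C2. ∎

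From now on $\rho\in V_0$ is regular dominant. Define

$$f_\eta(z):=\frac{\prod_{\omega\in\Phi_\eta}(\omega(z)-k_\omega)}{\prod_{\alpha\in\Delta_\eta}\alpha(z)},\qquad (Nh)(z):=\sum_{\eta\in\Lambda_1}f_\eta(z)\bigl(h(z)-h(z-\eta)\bigr).\tag{2.1}$$

No denominator vanishes on $\pm(\rho+\Lambda_+)$. For $\lambda,\mu\in\Lambda_+$ with $\lambda-\mu\in\Lambda_1$ we put

$$a_{\lambda\mu}:=f_{\lambda-\mu}(\rho+\lambda),\qquad b_{\lambda\mu}:=-f_{\lambda-\mu}(-\rho-\mu).\tag{2.2}$$

For all other pairs in $\Lambda_+$ we put $a_{\lambda\mu}=b_{\lambda\mu}=0$. In particular, both numbers vanish unless $\ell(\lambda)=\ell(\mu)+1$.

**2.2. Lemma.** *Let $\lambda\in\Lambda_+$ and $\eta\in\Lambda_1$.*

a) *If $\lambda-\eta\notin\Lambda_+$, then $f_\eta(\rho+\lambda)=0$.*

b) *If $\lambda+\eta\notin\Lambda_+$, then $f_\eta(-\rho-\lambda)=0$.*

*Proof:* In case a), some $\omega\in\Sigma$ is negative at $\lambda-\eta$. By C7, this forces $\omega(\lambda)=0$ and $\omega(\eta)=1$. So $f_\eta$ has the factor $\omega(z)-\omega(\rho)$, which vanishes at $\rho+\lambda$.

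In case b), we find in the same way $\omega\in\Sigma$ with $\omega(\lambda)=0$ and $\omega(\eta)=-1$. By Lemma 2.1b, $f_\eta$ has the factor $-\omega(z)-\omega(\rho)$, which vanishes at $-\rho-\lambda$. ∎

**2.3. Lemma.**

a) *The operator $N$ preserves $\mathcal P_d$, and its action on $\mathcal P_d/\mathcal P_{d-1}$ does not depend on $\rho$.*

b) $\sum_{\eta\in\Lambda_1}f_\eta(z)=\ell(z)-\ell(\rho)$.

*Proof:* Let $h\in\mathcal P_d$ and $F:=\sum_\eta f_\eta$. Since $f_{w\eta}(wz)=f_\eta(z)$ for $w\in W$, both $Nh$ and $F$ are $W$-invariant. Their products with $\pi:=\prod_{\alpha\in\Delta^+}\alpha$ are skew-invariant polynomials. These vanish on all mirrors and are therefore divisible by $\pi$. Thus $Nh$ and $F$ are polynomials.

By Lemma 2.1a the rational function $f_\eta$ has degree $1$, and a change of $\rho$ alters it by a function of degree at most $0$. The difference $h(z)-h(z-\eta)$ has degree at most $d-1$. This proves a).

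For the same reason $\deg F\le1$, and the linear part $\ell'$ of $F$ is an invariant which does not depend on $\rho$. Let $\eta\in\Sigma_1^\vee$. Lemma 2.2a gives $F(\rho)=0$ and $F(\rho+\eta)=f_\eta(\rho+\eta)$. Hence

$$\ell'(\eta)=\frac{\prod_{\omega\in\Phi_\eta}(1+\omega(\rho)-k_\omega)}{\prod_{\alpha\in\Delta_\eta}(1+\alpha(\rho))}.$$

Replace $\rho$ by $t\rho$, which is regular dominant for small $t\neq0$. This replaces $k_\omega$ by $tk_\omega$, and $t\to0$ gives $\ell'(\eta)=1$. So $\ell'=\ell$ by C8. Together with $F(\rho)=0$ this proves b). ∎

Lemmas 2.2a and 2.3b show that, for $\lambda\in\Lambda_+$,

$$(Nh)(\rho+\lambda)=\ell(\lambda)\,h(\rho+\lambda)-\sum_{\mu\in\Lambda_+}a_{\lambda\mu}\,h(\rho+\mu).\tag{2.3}$$

In particular, for $m\in\mathbb N$,

$$h=0\ \text{ on }\rho+\Lambda_+(m-1)\quad\Longrightarrow\quad Nh=mh\ \text{ on }\rho+\Lambda_+(m).\tag{2.4}$$

**2.4. Theorem.** *Let $\rho\in V_0$ be regular dominant.*

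a) *For every $d\in\mathbb N$, restriction maps $\mathcal P_d$ bijectively onto the functions on $\rho+\Lambda_+(d)$. Thus (1.1) has a unique invariant solution $p_\lambda$, and the $p_\lambda$ with $\ell(\lambda)\le d$ form a basis of $\mathcal P_d$.*

b) *$Np_\lambda=\ell(\lambda)p_\lambda$ for all $\lambda\in\Lambda_+$.*

c) *$(N-d)\mathcal P_d\subseteq\mathcal P_{d-1}$ for all $d\in\mathbb N$.*

*Proof:* The second sentence of a) follows from the first, because the matrix $(p_\lambda(\rho+\mu))$ is unitriangular. Moreover, a) implies b): by (2.4), the two sides of b) are elements of $\mathcal P_{\ell(\lambda)}$ which agree on $\rho+\Lambda_+(\ell(\lambda))$. Clearly a) and b) imply c).

Consider first the vector $\rho_0$ of C9. Here restriction is surjective by unitriangularity. It is also injective, since adding a generic multiple of a non-zero element of the kernel to some $p_\lambda$ with $\ell(\lambda)=d$ would contradict uniqueness. So the theorem holds for $\rho_0$. It follows that $\dim\mathcal P_d=|\Lambda_+(d)|$ and, by Lemma 2.3a, that c) holds for every $\rho$.

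It remains to show that restriction is injective for every $\rho$. Let $0\ne h\in\mathcal P_d$. As $\rho+\Lambda_+$ is Zariski dense, there is a least $m$ such that $h$ is not identically zero on $\rho+\Lambda_+(m)$. By c) we have $N(N-1)\cdots(N-d)h=0$. Repeated use of (2.4) turns this into

$$m(m-1)\cdots(m-d)\,h=0\quad\text{on }\rho+\Lambda_+(m).$$

Hence $m\le d$, so $h$ is not in the kernel. ∎

We will use a) in the following form. If $g\in\mathcal P_d$ vanishes on $\rho+\Lambda_+(d-1)$, then

$$g=\sum_{\ell(\mu)=d}g(\rho+\mu)\,p_\mu,\tag{2.5}$$

because both sides agree on $\rho+\Lambda_+(d)$.

## 3. The transposition formula

Put $h^-(z):=h(-z)$ and $N^-h:=(N(h^-))^-$. Explicitly,
$$(N^-h)(z)=\sum_{\eta\in\Lambda_1} f_\eta(-z)\bigl(h(z)-h(z+\eta)\bigr).$$
For $\mu\in\Lambda_+$, Lemma 2.2b therefore gives

$$(N^-h)(\rho+\mu)=\sum_{\lambda\in\Lambda_+}b_{\lambda\mu}\bigl(h(\rho+\lambda)-h(\rho+\mu)\bigr).\tag{3.1}$$

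The map $h\mapsto h^-$ acts on $\mathcal P_d/\mathcal P_{d-1}$ as the scalar $(-1)^d$. So Theorem 2.4c implies

$$(N^--d)\,\mathcal P_d\subseteq\mathcal P_{d-1}.\tag{3.2}$$

**3.1. Proposition.** *Let $\rho\in V_0$ be regular dominant. Then, for all $\mu\in\Lambda_+$ and all $\nu\in\Lambda_+$ respectively,*

$$\bigl(\ell-\ell(\rho)\bigr)\,p_\mu=\ell(\mu)\,p_\mu+\sum_{\nu\in\Lambda_+}a_{\nu\mu}\,p_\nu,\tag{3.3}$$

$$N^-p_\nu=\ell(\nu)\,p_\nu+\sum_{\mu\in\Lambda_+}b_{\nu\mu}\,p_\mu.\tag{3.4}$$

*Proof:* The polynomial $(\ell-\ell(\rho+\mu))p_\mu$ lies in $\mathcal P_{\ell(\mu)+1}$ and vanishes on $\rho+\Lambda_+(\ell(\mu))$. If $\ell(\nu)=\ell(\mu)+1$, its value at $\rho+\nu$ is $p_\mu(\rho+\nu)$. This equals $a_{\nu\mu}$, as one sees by evaluating $Np_\mu=\ell(\mu)p_\mu$ at $\rho+\nu$ by means of (2.3). Now (2.5) gives (3.3).

By (3.2), the polynomial $g:=(N^--\ell(\nu))p_\nu$ lies in $\mathcal P_{\ell(\nu)-1}$. Let $\ell(\mu)<\ell(\nu)$. Then only those $\lambda$ with $\ell(\lambda)\le\ell(\nu)$ contribute to (3.1), so (1.1) yields $g(\rho+\mu)=b_{\nu\mu}$. This is zero unless $\ell(\mu)=\ell(\nu)-1$. Now (2.5) gives (3.4). ∎

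The two sets of coefficients are linked by Knop's *virtual dimension*

$$d_\lambda:=\prod_{\alpha\in\Delta^+}\frac{\alpha(\rho+\lambda)}{\alpha(\rho)}\ \prod_{\omega\in\Phi^+}\frac{(\omega(\rho)+k_\omega)_{\omega(\lambda)}}{(\omega(\rho)-k_\omega+1)_{\omega(\lambda)}},\tag{3.5}$$

where $(c)_n=c(c+1)\cdots(c+n-1)$. If $\rho$ is strongly dominant, then no factor of a numerator or denominator is zero.

**3.2. Lemma.** *Let $\rho\in V_0$ be strongly dominant. Then $d_\lambda\,a_{\lambda\mu}=d_\mu\,b_{\lambda\mu}$ for all $\lambda,\mu\in\Lambda_+$.*

*Proof:* We may assume that $\eta:=\lambda-\mu$ lies in $\Lambda_1$. Put $x:=\rho+\lambda$ and $y:=\rho+\mu$. An element $\omega\in\Phi^+$ contributes to $d_\lambda/d_\mu$ the factor

$$\frac{\omega(y)+k_\omega}{\omega(x)-k_\omega},\qquad 1,\qquad\text{or}\qquad\frac{\omega(y)-k_\omega}{\omega(x)+k_\omega},$$

according as $\omega(\eta)$ is $1$, $0$ or $-1$. Since $k_{-\omega}=k_\omega$, the third expression is the first one with $\omega$ replaced by $-\omega$. A root $\alpha\in\Delta^+$ contributes $\alpha(x)/\alpha(y)$. This is unchanged under $\alpha\mapsto-\alpha$, and equals $1$ if $\alpha(\eta)=0$. By Lemma 2.1c,

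$$\frac{d_\lambda}{d_\mu}=\prod_{\alpha\in\Delta_\eta}\frac{\alpha(x)}{\alpha(y)}\ \prod_{\omega\in\Phi_\eta}\frac{\omega(y)+k_\omega}{\omega(x)-k_\omega}=-\frac{f_\eta(-y)}{f_\eta(x)}=\frac{b_{\lambda\mu}}{a_{\lambda\mu}}.$$

The sign in the second equality comes from Lemma 2.1a. ∎

We can now prove the main theorem. It comprises Theorem 4.3 and Corollaries 4.2 and 4.6 of [Kn2], in the full range of $\rho$ allowed by Corollary 4.7 there.

**3.3. Theorem.** *Let $\rho\in V_0$ be strongly dominant. Then $p_\lambda(-\rho)=(-1)^{\ell(\lambda)}d_\lambda\neq0$ for all $\lambda\in\Lambda_+$, and the polynomials $q_\lambda=p_\lambda/p_\lambda(-\rho)$ satisfy*

$$q_\lambda(-z)=\sum_{\mu\in\Lambda_+}(-1)^{\ell(\mu)}p_\mu(\rho+\lambda)\,q_\mu(z).$$

*Proof:* Fix $\lambda$, let $n:=\ell(\lambda)$, and put

$$K:=\sum_{\mu\in\Lambda_+}\frac{p_\mu(\rho+\lambda)}{d_\mu}\,p_\mu .$$

By (1.1) the sum is finite and $K\equiv p_\lambda/d_\lambda$ modulo $\mathcal P_{n-1}$. By (3.4) and Lemma 3.2, the coefficient of $p_\mu$ in $N^-K$ is

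$$\frac{\ell(\mu)}{d_\mu}\,p_\mu(\rho+\lambda)+\sum_\nu\frac{b_{\nu\mu}}{d_\nu}\,p_\nu(\rho+\lambda)=\frac1{d_\mu}\Bigl(\ell(\mu)\,p_\mu+\sum_\nu a_{\nu\mu}\,p_\nu\Bigr)(\rho+\lambda).$$

By (3.3) this equals $n\,p_\mu(\rho+\lambda)/d_\mu$. Hence $N^-K=nK$.

Theorem 2.4b gives $N^-p_\lambda^-=np_\lambda^-$ as well. Therefore $K-(-1)^np_\lambda^-/d_\lambda$ is killed by $N^--n$. This difference lies in $\mathcal P_{n-1}$, where by (3.2) all eigenvalues of $N^-$ belong to $\{0,\dots,n-1\}$. So it is zero, which proves (1.4).

Finally, $p_\mu(\rho)=\delta_{\mu0}$, $p_0=1$ and $d_0=1$. Thus (1.4) at $z=\rho$ reads $p_\lambda(-\rho)=(-1)^{\ell(\lambda)}d_\lambda$. As $\lambda$ was arbitrary, $p_\mu/d_\mu=(-1)^{\ell(\mu)}q_\mu$ for all $\mu$. With this substitution, (1.4) becomes the transposition formula. ∎

The symmetry theorem [Kn2, Corollary 4.4] follows as it does in [Ok] and [Kn2].

**3.4. Corollary.** *Let $\rho\in V_0$ be strongly dominant. Then $q_\lambda(-\rho-\nu)=q_\nu(-\rho-\lambda)$ for all $\lambda,\nu\in\Lambda_+$.*

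*Proof:* By (1.3) and (1.4), each side equals $\sum_\mu p_\mu(\rho+\lambda)\,p_\mu(\rho+\nu)/d_\mu$. ∎

**Remark:** Consider the scalar product $\langle p_\lambda,p_\mu\rangle=d_\lambda\delta_{\lambda\mu}$ of [Kn2, §6]. Proposition 3.1 and Lemma 3.2 say that $N^-$ is adjoint to multiplication by $\ell-\ell(\rho)$. The polynomial $K$ represents evaluation at $\rho+\lambda$, which explains why it is an eigenvector of $N^-$.

## 4. Example: rank one

Let $V=\mathbb C$, $W=1$, $\Lambda_+=\mathbb N$, $\ell(z)=z$, and $\rho=s$ with $2s\notin\mathbb Z_{\le0}$.

*Section 2:* Here $\Phi=\{z\}$, $\Delta=\emptyset$, $f_1(z)=z-s$ and $p_\lambda(z)=\binom{z-s}{\lambda}$. The non-zero coefficients (2.2) are $a_{\lambda,\lambda-1}=\lambda$ and $b_{\lambda,\lambda-1}=2s+\lambda-1$.

*Section 3:* We have $(N^-h)(z)=(z+s)\bigl(h(z+1)-h(z)\bigr)$. With $p_{-1}=0$, Proposition 3.1 becomes

$$(z-s)\,p_\mu=\mu\,p_\mu+(\mu+1)\,p_{\mu+1},\qquad N^-p_\nu=\nu\,p_\nu+(2s+\nu-1)\,p_{\nu-1}.$$

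Lemma 3.2 is the recursion $\lambda\,d_\lambda=(2s+\lambda-1)\,d_{\lambda-1}$ for $d_\lambda=(2s)_\lambda/\lambda!$. Identity (1.4) is the Chu–Vandermonde sum

$$\sum_{\mu=0}^\lambda\frac{\mu!}{(2s)_\mu}\binom\lambda\mu\binom{z-s}{\mu}=\frac{(z+s)_\lambda}{(2s)_\lambda}.$$

## 5. References

Statements in [Kn1] and [Kn2] are numbered as in the arXiv versions.

[KaSh] Kawamoto, Y.; Shibukawa, G.: Transforms between multivariate Laguerre and Meixner polynomials and their applications to gateways. arXiv:2611.13932 (2026)

[Kn1] Knop, F.: Construction of commuting difference operators for multiplicity free spaces. *Selecta Math. (N.S.)* **6** (2000), 443–470; arXiv:math/0006004

[Kn2] Knop, F.: Combinatorics and invariant differential operators on multiplicity free spaces. *J. Algebra* **260** (2003), 194–229; arXiv:math/0106079

[Kn3] Knop, F.: Semisymmetric polynomials and the invariant theory of matrix vector pairs. *Represent. Theory* **5** (2001), 224–266

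[KnSa] Knop, F.; Sahi, S.: Difference equations and symmetric polynomials defined by their zeros. *Internat. Math. Res. Notices* (1996), no. 10, 473–486

[La] Lassalle, M.: Coefficients binomiaux généralisés et polynômes de Macdonald. *J. Funct. Anal.* **158** (1998), 289–324

[Ok] Okounkov, A.: Binomial formula for Macdonald polynomials and applications. *Math. Res. Lett.* **4** (1997), 533–553

[Ol] Olshanski, G.: Laguerre and Meixner orthogonal bases in the algebra of symmetric functions. *Internat. Math. Res. Notices* (2012), no. 16, 3615–3679

[Pe] Petrov, L.: $\mathfrak{sl}(2)$ operators and Markov processes on branching graphs. *J. Algebraic Combin.* **38** (2013), 663–720; arXiv:1111.3399
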